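# Beyond $N^{-1/2}$: sharp convergence rates for continuous-time mean field Markov decision models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For continuous-time Markov decision models with $N$ interacting agents on a finite state space, the mean field limit is known to be accurate to order $N^{-1/2}$. We prove that for every model with $C^{1,1}$ data, the error is $O(1/N)$ for almost every initial distribution. The same bound holds for the optimality gap of the open-loop policy. No convexity, uniqueness or nondegeneracy is assumed. When the agents control their jump rates directly, we also determine the uniform rate: it is $N^{-2/3}$ for Lipschitz data and $(\log N)/N$ for $C^{1,1}$ data. Examples show that all these rates are attained.

## 1. Introduction

### 1.1 The model

We use the measure-valued model of Bäuerle and Höfer [1]. The states are $1,\dots,d$, with $d\ge2$. Let $\Delta\subset\mathbb R^d$ be the probability simplex, and put
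$$h=1/N,\qquad \Delta_N=\Delta\cap h\mathbb Z^d,\qquad \zeta_{ij}=e_j-e_i .$$

Let $x$ be the empirical distribution of the agents. An agent in state $i$ uses an action $a$ from a compact set $D(i)$. It jumps to $j\ne i$ at rate $q_{ij}(a,x)\ge0$ and earns reward at rate $r_i(a,x)$. The functions $x_iq_{ij}$ and $x_ir_i$ are jointly continuous. For a relaxed action $\alpha=(\alpha_i)\in\prod_i\mathcal P(D(i))$ define
$$w_{ij}(x,\alpha)=\int x_iq_{ij}(a,x)\,\alpha_i(da),\qquad R(x,\alpha)=\sum_i\int x_ir_i(a,x)\,\alpha_i(da),$$
$$b=\sum_{i\ne j}w_{ij}\zeta_{ij},\qquad \Sigma=\sum_{i\ne j}w_{ij}\zeta_{ij}\zeta_{ij}^\top .$$

A *policy* is a predictable process $(\alpha_t)$. A *control*, or open-loop policy, is a deterministic one. Under a policy, the empirical distribution $X_t$ jumps by $h\zeta_{ij}$ with intensity $Nw_{ij}(X_{t-},\alpha_t)$. Thus
$$dX_t=b(X_t,\alpha_t)\,dt+dM_t,\qquad d\langle M\rangle_t=h\,\Sigma(X_t,\alpha_t)\,dt,$$
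where $M$ is a martingale of finite variation. For $\beta\ge0$ let
$$J^N(X_0,\alpha)=\mathbb E\Big[\int_0^Te^{-\beta t}R(X_t,\alpha_t)\,dt+g(X_T)\Big],\qquad V^N(x)=\sup_{\text{policies}}J^N(x,\alpha).$$

For a control $\alpha$, let $J(x,\alpha)$ be the same payoff along the solution of $\dot y=b(y,\alpha_t)$, $y_0=x$. The mean field value is $V(x)=\sup_\alpha J(x,\alpha)$.

The horizon $T$ is finite unless stated otherwise, and $N\ge2$. Constants $C,c>0$ never depend on $N$, the initial state or the policy.

### 1.2 Previous results

For data that are Lipschitz in $x$, Cecchin [2] proved $|V^N-V|\le CN^{-1/2}$. Bäuerle and Höfer [1, Theorems 5.1, 5.2, 5.5] proved that an optimal control of the limit problem is asymptotically optimal, and that its payoff is within $CN^{-1/2}$ of $V$. The rate $1/N$ is known when $V$ itself is smooth [3], as it is under convexity assumptions [2]. It is also known for uncontrolled smooth models [4]. However, $V$ is often nonsmooth even for polynomial data. To my knowledge, $N^{-1/2}$ is then the best available rate for finite-state models.

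Faster rates are known in neighbouring problems:

- For mean field control of diffusions with uniformly convex Hamiltonian, the rate is $1/N$ on an open dense set [5]. Munoz [6] found the optimal global exponents for Lipschitz costs.
- For vanishing viscosity with uniformly convex Hamiltonian, the sharp rate is $\varepsilon|\log\varepsilon|$ [7, 8]. An almost-everywhere rate $\varepsilon$ for viscous quadratic homogenization is proved in [9].
- First-order $L^1$ bounds hold for semiconcave approximations of convex Hamilton–Jacobi equations [10, 11].

These results do not cover the present model. Here the noise consists of jumps, depends on the state and the control, and degenerates. The Hamiltonian need not be strictly convex or differentiable.

### 1.3 New results

Our first assumption is smoothness in $x$ only.

**(S)** The functions $x_iq_{ij}(a,x)$, $x_ir_i(a,x)$ and $g(x)$ extend continuously to $x$ in a neighbourhood of $\Delta$, and are $C^{1,1}$ in $x$ there, uniformly in $a$.

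The machine replacement and malware models of [1] satisfy (S).

After multiplying by a cutoff, we may assume that these functions are defined on $\mathbb R^d$ with bounded Lipschitz gradients. Then $J(\cdot,\alpha)$ is defined on the hyperplane $\Pi=\{\sum_i x_i=1\}$. By Gronwall's lemma its gradient is bounded and Lipschitz, uniformly in $\alpha$. So $V$ is Lipschitz and semiconvex on $\Pi$.

Let $K(x)\in[0,\infty]$ be the infimum of all $K\ge0$ for which some vector $p$ tangent to $\Pi$ satisfies
$$V(z)\le V(x)+p\cdot(z-x)+K|z-x|^2\qquad\text{for all }z\in\Pi. \tag{1}$$
By Alexandrov's theorem, $V$ has a second-order expansion almost everywhere. Since $V$ is also Lipschitz, **$K(x)<\infty$ for almost every $x\in\Delta$.**

We allow random initial states in $\Delta_N$ such that, for a fixed $C_0$,
$$|\mathbb EX_0-x|\le C_0h,\qquad \mathbb E|X_0-x|^2\le C_0h. \tag{2}$$
This covers both rounding $x$ and sampling the agents independently from $x$.

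**Theorem 1.** *Assume (S).*

*(a) Let $x\in\Delta$, let $X_0$ satisfy (2), and let $\alpha^*$ be a control with $J(x,\alpha^*)\ge V(x)-1/N$. Then*
$$V(x)-\frac CN\le J^N(X_0,\alpha^*)\le \mathbb EV^N(X_0)\le V(x)+\frac{C(1+K(x))}N .$$
*In particular, for almost every $x$, the value error and the optimality gap of $\alpha^*$ are $O(1/N)$.*

*(b) For $1\le p\le\infty$,*
$$\Big(\frac1{|\Delta_N|}\sum_{x\in\Delta_N}|V^N(x)-V(x)|^p\Big)^{1/p}\le CN^{-\frac12-\frac1{2p}} .$$

The uniform rate $N^{-1/2}$ cannot be improved under (S) alone (Example 1). It can be improved when the agents choose their own jump rates.

Call the model **rate-controlled** if there is a set $\mathcal E$ of directed edges such that the actions in state $i$ are the vectors $a=(a_j)_{j:(i,j)\in\mathcal E}$ with $0\le a_j\le\Lambda$. The rates are $q_{ij}=a_j$ on $\mathcal E$ and $q_{ij}=0$ otherwise. We also require:

**(C1)** $r_i$ and $g$ are Lipschitz, and $\nabla_ar_i(\cdot,x)$ is Lipschitz uniformly in $x$.

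**(C2)** The cap $\Lambda$ is slack: for some $\Lambda'\in(0,\Lambda)$, imposing $a_j\le\Lambda'$ changes neither $V$ nor any $V^N$.

The graph $\mathcal E$ is arbitrary, rates may vanish, and no concavity is assumed. By Lemma 10, (C2) holds for large $\Lambda$ under a natural superlinearity condition on the cost. An example is $r_i=f_i(x)-\sum_jc_{ij}(x)a_j^2$ with $f_i$ and $c_{ij}>0$ Lipschitz.

**Theorem 2.** *In a rate-controlled model,*
$$\max_{\Delta_N}|V^N-V|\le CN^{-2/3}.$$
*An explicit Markov feedback (Proposition 8) has optimality gap $O(N^{-2/3})$.*

**Theorem 3.** *In a rate-controlled model, suppose that $r_i$ is $C^{1,1}$ in $(a,x)$ and $g$ is $C^{1,1}$, for $x$ in a neighbourhood of $\Delta$. Then on all of $\Delta_N$,*
$$-\frac CN\le V^N-V\le \frac{C\log N}N .$$
*An optimal control of the limit problem has optimality gap $O((\log N)/N)$.*

The value bounds in Theorems 2 and 3 also hold for $T=\infty$ and **every** $\beta>0$ (Section 6). Section 7 shows that the value bounds in all three theorems are sharp.

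### 1.4 Method

To bound $V^N$ from above, we turn each realization of the $N$-agent system into a trajectory of the limit problem. This trajectory may use the future of the noise. We arrange that its leading deviation from $X_t$ has conditional mean zero given the past, so that first-order errors vanish in expectation.

Pathwise anticipative control goes back to Davis and Burstein [12]. Munoz [6] uses a pathwise competitor corrected by future noise for diffusions on the circle. The ingredients specific to this paper are the transport of the noise into the initial condition (Section 3), multiplicative corrections of the jump rates (Section 4), and a Gramian correction that works up to the boundary of the simplex (Section 5).

## 2. Two standard lemmas

All integrals against $M$ are pathwise Stieltjes integrals. Symmetric matrices are ordered as quadratic forms.

**Lemma 4.** *Write $\Sigma_s=\Sigma(X_s,\alpha_s)$. Let $H$ be a predictable matrix process on $(t,T]$ with $|H_s|\le B$ and $\int_t^T\operatorname{tr}(H\Sigma H^\top)ds\le\sigma^2$. Then $\xi=\int_t^TH\,dM$ satisfies*
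$$\mathbb E[\xi\mid\mathcal F_t]=0,\qquad \mathbb E[\xi\xi^\top\mid\mathcal F_t]=h\,\mathbb E\Big[\int_t^TH\Sigma H^\top ds\,\Big|\,\mathcal F_t\Big],$$
$$\mathbb P(|\xi|\ge\rho)\le2d\exp\Big(-c\min\Big\{\frac{\rho^2}{h\sigma^2},\frac\rho{hB}\Big\}\Big).$$

*Proof.* The identities are the martingale property and the Itô isometry. The jumps of the integral have size at most $\sqrt2hB$. Use the exponential martingale and the inequality $e^s-1-s\le s^2$ for $|s|\le1$. This gives $\mathbb Ee^{\theta\xi_l}\le e^{\theta^2h\sigma^2}$ whenever $\sqrt2|\theta|hB\le1$. Now apply Chernoff's bound to each coordinate. ∎

The next lemma is the usual weak-error estimate; compare [4].

**Lemma 5.** *Under (S) and (2), every control satisfies $|J^N(X_0,\alpha)-J(x,\alpha)|\le Ch$. The bound $J^N\ge J-Ch$ remains true if $g$ is only Lipschitz and semiconvex on $\Delta$.*

*Proof.* Let $y$ be the limit trajectory. Gronwall's lemma gives $\mathbb E|X_t-y_t|^2\le Ch$. Since $\alpha$ is deterministic, Taylor's formula gives
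$$\tfrac d{dt}\mathbb E(X_t-y_t)=D_xb(y_t,\alpha_t)\,\mathbb E(X_t-y_t)+O(h).$$
Hence $|\mathbb E(X_t-y_t)|\le Ch$. Expanding $R$ and $g$ around $y$ proves the first claim. For the second, Jensen's inequality gives
$$\mathbb Eg(X_T)\ge g(\mathbb EX_T)-C\,\mathbb E|X_T-\mathbb EX_T|^2\ge g(y_T)-Ch.\qquad∎$$

## 3. Proof of Theorem 1

The key step shows that, up to $O(1/N)$, reacting to the noise is worth no more than a centred random perturbation of the initial condition.

**Proposition 6.** *Assume (S). For every $x\in\Delta_N$ and every policy $\alpha$ there is a random vector $Y_0$, tangent to $\Pi$, such that*
$$\mathbb EY_0=0,\qquad \mathbb P(|Y_0|\ge\lambda\sqrt h)\le Ce^{-c\lambda}\quad(\lambda\ge0),$$
$$J^N(x,\alpha)\le\mathbb EV(x+Y_0)+Ch. \tag{3}$$

*Proof.* Let $A_t=D_xb(X_t,\alpha_t)$, and solve $\dot\Phi_t=A_t\Phi_t$ with $\Phi_0=I$. The processes $\Phi$ and $\Phi^{-1}$ are continuous, adapted and bounded. They preserve the tangent space of $\Pi$, because $b$ takes values in it. Define
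$$Y_t=\Phi_t\int_t^T\Phi_s^{-1}\,dM_s .$$
Lemma 4 gives $\mathbb E[Y_t\mid\mathcal F_t]=0$, $\mathbb E|Y_t|^2\le Ch$, and the stated tail bound.

We have $Y_T=0$ and $dY_t=A_tY_t\,dt-dM_t$. So $X+Y$ is absolutely continuous, with
$$\tfrac d{dt}(X_t+Y_t)=b(X_t,\alpha_t)+A_tY_t=b(X_t+Y_t,\alpha_t)+O(|Y_t|^2).$$

Fix a realization $\omega$. Then $t\mapsto\alpha_t(\omega)$ is a control. Let $y$ be its limit trajectory started from $x+Y_0(\omega)$. By Gronwall's lemma,
$$\sup_t|y_t-X_t-Y_t|\le C\int_0^T|Y_s|^2ds.$$
The payoff of $y$ is at most $V(x+Y_0)$. Expanding $R$ around $X_t$ and using $Y_T=0$, we obtain
$$V(x+Y_0)\ge\int_0^Te^{-\beta t}\big[R(X_t,\alpha_t)+\nabla_xR(X_t,\alpha_t)\cdot Y_t\big]dt+g(X_T)-C\int_0^T|Y_t|^2dt .$$
The vector $\nabla_xR(X_t,\alpha_t)$ is bounded and $\mathcal F_t$-measurable, so the linear term has mean zero. Taking expectations gives (3). ∎

**Proof of Theorem 1(a).** The first inequality follows from Lemma 5, and the second from the definition of $V^N$.

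For the third, assume $K(x)<\infty$ and use (1) with $K=K(x)+1$. Here $|p|$ is at most the Lipschitz constant of $V$. Proposition 6 gives, for every $z\in\Delta_N$,
$$V^N(z)\le V(x)+p\cdot(z-x)+K\big(|z-x|^2+Ch\big)+Ch .$$
Put $z=X_0$, take expectations, and use (2). ∎

**Proof of Theorem 1(b).** Lemma 5 gives $V^N-V\ge-Ch$. Since $V$ is Lipschitz, (3) gives $V^N-V\le C\sqrt h$. By interpolation, it suffices to bound the average of $(V^N-V)^+$ by $Ch$.

Choose $C_1\ge0$ so that $W=V+C_1|\cdot|^2$ is convex on $\Pi$. For integers $m\ge1$ put
$$\omega_m(x)=\sum_{i<j}\big[W(x+mh\zeta_{ij})+W(x-mh\zeta_{ij})-2W(x)\big].$$
Every term is nonnegative. A tangent vector $v$ with $|v|_1\le2mh$ lies in the convex hull of the vectors $mh\zeta_{ij}$. So for a subgradient $p$ of $W$ at $x$, convexity gives
$$W(x+v)-W(x)-p\cdot v\le W(x+v)+W(x-v)-2W(x)\le\omega_m(x).$$

Since $\mathbb EY_0=0$,
$$\mathbb EV(x+Y_0)-V(x)\le\mathbb E[W(x+Y_0)-W(x)-p\cdot Y_0].$$
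Let $m_0=\lceil\sqrt N\rceil$, and split the expectation according to $2(l-1)m_0h\le|Y_0|_1<2lm_0h$. Proposition 6 yields
$$(V^N-V)^+(x)\le Ch+C\sum_{l\ge1}e^{-cl}\,\omega_{lm_0}(x). \tag{4}$$

It remains to average $\omega_m$. Fix $i<j$. The grid $\Delta_N$ splits into at most $(N+1)^{d-2}$ segments of the form $x^n=x^0+nh\zeta_{ij}$, $0\le n\le n_1$. Put $\delta_n=V(x^n)-V(x^{n-m})$, so that $|\delta_n|\le Cmh$.

The second difference of $V$ at $x^n$ is $\delta_{n+m}-\delta_n$. Summing along a segment leaves at most $2m$ terms, so the sum is at most $Cm^2h$. The second difference of $C_1|\cdot|^2$ is $4C_1m^2h^2$. Since $|\Delta_N|\ge cN^{d-1}$, the average of $\omega_m$ over $\Delta_N$ is at most $Cm^2h^2$. Insert this in (4) and use $m_0^2h^2\le4h$. ∎

## 4. Proof of Theorem 2

In Sections 4–6 the model is rate-controlled. Write $\bar a_{ij}=\int a_j\,\alpha_i(da)$. The drift is linear in the state:
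$$b(x,\alpha)=A(\alpha)x,\qquad A(\alpha)v=\sum_{(i,j)\in\mathcal E}\bar a_{ij}v_i\zeta_{ij}.$$

Call an action, control or policy *inner* if it only uses rates at most $\Lambda'$. Let $\varepsilon=\frac12\min\{1,\Lambda/\Lambda'-1\}$. For $u\in\mathbb R^d$, let $\hat u$ be its radial projection onto the ball of radius $\varepsilon$. Then
$$|u-\hat u|\le|u|\mathbf 1_{\{|u|>\varepsilon\}}\le|u|^2/\varepsilon. \tag{5}$$

For an inner action $\alpha$, define the *tilted* action $\alpha^u$ by pushing each $\alpha_i$ forward under the map $a_j\mapsto a_j(1+\hat u\cdot\zeta_{ij})$. It is admissible by the choice of $\varepsilon$. For $x\in\Delta$,
$$b(x,\alpha^u)=b(x,\alpha)+\Sigma(x,\alpha)\hat u,\qquad \Sigma(x,\alpha^u)\le2\Sigma(x,\alpha). \tag{6}$$
Taylor's formula in $a$, together with $a_j^2\le\Lambda a_j$, gives
$$R(x,\alpha^u)\ge R(x,\alpha)+\ell(x,\alpha)\cdot u-C\,u^\top\Sigma(x,\alpha)u-C|u-\hat u|. \tag{7}$$
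Here $\ell(x,\alpha)=\sum_{\mathcal E}x_i\big(\int a_j\,\partial_{a_j}r_i\,d\alpha_i\big)\zeta_{ij}$ is bounded.

By (C2), Theorem 2 follows from the next two propositions. In both, $k=N^{1/3}$.

**Proposition 7.** *Under (C1), every inner policy satisfies $J^N(x,\alpha)\le V(x)+Ch^{2/3}$.*

*Proof.* Write $\Sigma_t=\Sigma(X_t,\alpha_t)$, and solve $\dot\Psi_t=k\Sigma_t\Psi_t$ with $\Psi_0=I$. Put
$$Y_t=\Psi_t\int_t^T\Psi_s^{-1}dM_s,\qquad u_t=kY_t .$$
Then $dY_t=\Sigma_tu_t\,dt-dM_t$.

For fixed $t$, the matrix $H_s=\Psi_t\Psi_s^{-1}$ satisfies $H_t=I$ and $\partial_s(HH^\top)=-2kH\Sigma H^\top$. Hence $|H_s|\le1$ for $s\ge t$, and $\int_t^TH\Sigma H^\top ds\le I/(2k)$. Lemma 4 gives
$$\mathbb E[u_t\mid\mathcal F_t]=0,\qquad \mathbb E|Y_t|^2\le Ch^{4/3},\qquad \mathbb E|u_t|^2\le Ch^{2/3}. \tag{8}$$

For each realization, let $y$ be the limit trajectory from $x$ under the control $\alpha'_t=\alpha_t^{u_t}$. By (6), $Z=y-X-Y$ satisfies
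$$\dot Z=A(\alpha')(Z+Y)-\Sigma(u-\hat u),\qquad Z_0=-Y_0 .$$
By (5), (8) and Gronwall's lemma, $\sup_t\mathbb E|y_t-X_t|\le Ch^{2/3}$.

By (5) and (7),
$$R(y_t,\alpha_t')\ge R(X_t,\alpha_t)+\ell(X_t,\alpha_t)\cdot u_t-C|u_t|^2-C|y_t-X_t| .$$
The linear term has mean zero by (8). Also $g(y_T)\ge g(X_T)-C|y_T-X_T|$. Since $J(x,\alpha')\le V(x)$ for every realization, taking expectations proves the claim. ∎

**Proposition 8.** *Assume (C1). Let $\alpha$ be an inner control, with limit trajectory $y$ from $x\in\Delta_N$. The Markov feedback*
$$\alpha'_t=\alpha_t^{u_t},\qquad u_t=-N^{1/3}(X_{t-}-y_t),$$
*satisfies $J^N(x,\alpha')\ge J(x,\alpha)-Ch^{2/3}$.*

*Proof.* Put $Z=X-y$ and $\bar\Sigma_t=\Sigma(y_t,\alpha_t)$. The matrix $\bar\Sigma_t$ is deterministic. By (6),
$$dZ=\big(A(\alpha')Z+\bar\Sigma\hat u\big)dt+dM,\qquad Z_0=0. \tag{9}$$

*Step 1: the truncation is negligible.* Let $f(z)=(h+|z|^2)^6$. Since $\hat u$ is a nonpositive multiple of $Z$, we have $\nabla f(Z)\cdot\bar\Sigma\hat u\le0$. The second-order jump terms in Dynkin's formula are at most $Ch(h+|Z|^2)^5\le Cf(Z)$. So the drift of $f(Z)$ is at most $Cf(Z)$, and $\mathbb E|Z_t|^{12}\le Ch^6$. Consequently
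$$\mathbb E|Z_t|\le Ch^{1/2},\qquad\mathbb E|u_t-\hat u_t|^2\le\varepsilon^{-10}k^{12}\,\mathbb E|Z_t|^{12}\le Ch^2 .$$

*Step 2: the second moment.* Write the drift in (9) as
$$-k\bar\Sigma Z+A(\alpha')Z+\bar\Sigma(\hat u-u).$$
Let $P(t,s)$ be the propagator of $-k\bar\Sigma$. It satisfies $P(t,t)=I$ and $\partial_s(PP^\top)=2kP\bar\Sigma_sP^\top$. So $|P(t,s)|\le1$ for $s\le t$, and $\int_0^tP\bar\Sigma_sP^\top ds\le I/(2k)$.

By (6), $\Sigma(X,\alpha')\le2\bar\Sigma+C|Z|I$. Variation of constants, the Itô isometry and Step 1 give
$$\mathbb E|Z_t|^2\le C\int_0^t\mathbb E|Z_s|^2ds+C\big(h^2+h/k+h^{3/2}\big).$$
Thus $\mathbb E|Z_t|^2\le Ch^{4/3}$ and $\mathbb E|u_t|^2\le Ch^{2/3}$.

*Step 3: the mean.* From (9),
$$\tfrac d{dt}\mathbb EZ=(A(\alpha)-k\bar\Sigma)\,\mathbb EZ+\mathbb E\big[(A(\alpha')-A(\alpha))Z+\bar\Sigma(\hat u-u)\big].$$
The last expectation has norm at most $Ck\,\mathbb E|Z|^2+Ch\le Ch$. Since $\bar\Sigma\ge0$, Gronwall's lemma gives $|\mathbb EZ_t|\le Ch$. Hence $|\mathbb Eu_t|\le Ch^{2/3}$.

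*Step 4: the payoff.* By (5) and (7),
$$R(X_t,\alpha'_t)\ge R(y_t,\alpha_t)+\ell(y_t,\alpha_t)\cdot u_t-C|u_t|^2-C|Z_t| .$$
The vector $\ell(y_t,\alpha_t)$ is deterministic, and $g(X_T)\ge g(y_T)-C|Z_T|$. Take expectations and use Steps 2 and 3. ∎

## 5. Proof of Theorem 3

The lower bound follows from Lemma 5. By (C2), the upper bound follows from the next proposition. Together with Lemma 5, it also gives the optimality gap.

**Proposition 9.** *Suppose $r_i$ is $C^{1,1}$ as in Theorem 3, and $g$ is Lipschitz on $\Delta$. Then every inner policy satisfies $J^N(x,\alpha)\le V(x)+Ch\log N$.*

*Proof.* Let $\gamma=h\log^2N$. We may assume that $N$ is large enough that $2h\le\gamma\le1$. Extend $R(\cdot,\alpha)$ to $\mathbb R^d$ by a cutoff.

Write $A_t=A(\alpha_t)$ and $\Sigma_t=\Sigma(X_t,\alpha_t)$, and solve $\dot\Phi=A\Phi$ with $\Phi_0=I$. Define the adapted Gramians
$$\Gamma_t=\gamma I+\int_0^t\Phi_s^{-1}\Sigma_s\Phi_s^{-\top}ds,\qquad G_t=\Phi_t\Gamma_t\Phi_t^\top ,$$
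and the anticipating processes
$$\xi_t=\int_t^T\Gamma_s^{-1}\Phi_s^{-1}dM_s,\qquad u_t=\Phi_t^{-\top}\xi_t,\qquad Y_t=\Phi_t\Gamma_t\xi_t .$$
Differentiation gives
$$\dot G=AG+GA^\top+\Sigma,\qquad dY=(AY+\Sigma u)\,dt-dM,\qquad Y_T=0. \tag{10}$$
When time is suppressed below, the subscripts $i,j,l$ denote coordinates.

*Step 1: moment bounds.* We have
$$\int_t^T\Gamma^{-1}\dot\Gamma\,\Gamma^{-1}ds=\Gamma_t^{-1}-\Gamma_T^{-1}\le\Gamma_t^{-1}.$$
By Lemma 4, $u_t$ and $Y_t$ have conditional mean zero given $\mathcal F_t$, and
$$\mathbb E[\xi_t\xi_t^\top\mid\mathcal F_t]\le h\Gamma_t^{-1},\qquad\mathbb E[Y_tY_t^\top\mid\mathcal F_t]\le hG_t. \tag{11}$$
In particular,
$$\mathbb E|Y_t|^2\le Ch,\qquad\gamma\,\mathbb E|u_t|^2\le Ch,\qquad\mathbb E|Y_0|\le\sqrt{dh\gamma}=\sqrt d\,h\log N. \tag{12}$$

Next we use the log-determinant identity familiar from least-squares theory [13]:
$$\mathbb E\int_0^Tu^\top\Sigma u\,dt\le h\,\mathbb E\int_0^T\operatorname{tr}(\Gamma^{-1}\dot\Gamma)\,dt=h\,\mathbb E\log\det(\Gamma_T/\gamma)\le Ch\log N. \tag{13}$$

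The tail bound of Lemma 4 applies to $\xi_t$ with $B=C/\gamma$ and $\sigma^2=d/\gamma$. It gives $\mathbb P(|u_t|>\varepsilon)\le Ce^{-c\log^2N}\le Ch^2$. By (5), (12) and Cauchy–Schwarz,
$$\mathbb E|u_t-\hat u_t|\le Ch. \tag{14}$$

*Step 2: sparsely occupied states.* Put $m_i=X_i+\gamma$ and $F=\sum_iG_{ii}/m_i$. We claim that
$$\sup_t\mathbb EF_t\le C\log N. \tag{15}$$

By (10) and Dynkin's formula, the drift of $F$ is $\sum_i\Sigma_{ii}/m_i+L(G)$, where $L$ is linear in $G$. We first show that $L(G)\le CF$. Since $G\ge0$, it suffices to check this for $G=vv^\top$.

Put $\eta_i=v_i/m_i$. The edge $(i,j)$ contributes to $L(vv^\top)$ the quantity $\bar a_{ij}$ times
$$2v_i(\eta_j-\eta_i)+\frac{X_iv_i^2}{m_i(m_i-h)}-\frac{X_iv_j^2}{m_j(m_j+h)} .$$
Since $X_i\le m_i-h$ and $m_j+h\le2m_j$, this is at most
$$2m_i\eta_i\eta_j-m_i\eta_i^2-\tfrac12X_i\eta_j^2\le X_i\eta_i^2+\gamma\eta_j^2\le\sum_lv_l^2/m_l .$$
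The first inequality here uses
$$2m_i\eta_i\eta_j\le X_i(2\eta_i^2+\tfrac12\eta_j^2)+\gamma(\eta_i^2+\eta_j^2).$$
So $L(G)\le CF$.

For the remaining term, $w_{ij}/m_i\le\Lambda$ gives
$$\sum_i\Sigma_{ii}/m_i\le C+\sum_{\mathcal E}w_{ij}/m_j.$$
Since $h/m_l\le\frac12$, the drift of $\sum_l\log m_l$ satisfies
$$\sum_{\mathcal E}Nw_{ij}\Big[\log\Big(1+\frac h{m_j}\Big)+\log\Big(1-\frac h{m_i}\Big)\Big]\ge\frac12\sum_{\mathcal E}\frac{w_{ij}}{m_j}-C .$$
As $\gamma\le m_l\le2$, it follows that $\mathbb E\int_0^T\sum_{\mathcal E}w_{ij}/m_j\,dt\le C\log N$. Finally $F_0\le d$, so Gronwall's lemma proves (15).

Now define
$$\Theta=\sum_{\mathcal E}\bar a_{ij}\,|Y_i|\,|u\cdot\zeta_{ij}|.$$
The inequality $2|Y_i||u\cdot\zeta_{ij}|\le m_i(u\cdot\zeta_{ij})^2+Y_i^2/m_i$ gives
$$\Theta\le C\Big(u^\top\Sigma u+\gamma|u|^2+\sum_iY_i^2/m_i\Big).$$
By (11), the last sum has expectation at most $h\,\mathbb EF_t$. With (12), (13) and (15) we obtain
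$$\mathbb E\int_0^T\Theta_t\,dt\le Ch\log N. \tag{16}$$

*Step 3: the competitor.* For each realization, let $y$ be the limit trajectory from $x$ under the control $\alpha'_t=\alpha_t^{u_t}$. By (6) and (10), $Z=y-X-Y$ satisfies
$$\dot Z=A(\alpha')Z+(A(\alpha')-A(\alpha))Y-\Sigma(u-\hat u),\qquad Z_0=-Y_0 .$$
The middle term has norm at most $\sqrt2\,\Theta$. By (12), (14), (16) and Gronwall's lemma,
$$\mathbb E\sup_t|Z_t|\le Ch\log N. \tag{17}$$

*Step 4: the payoff.* Taylor's formula gives
$$R(y,\alpha')\ge R(X,\alpha')+\nabla_xR(X,\alpha')\cdot Y-C|Y|^2-C|Z| .$$
Since $r_i$ and $\nabla_xr_i$ are Lipschitz in $a$,
$$\begin{aligned}\big|(\nabla_xR(X,\alpha')-\nabla_xR(X,\alpha))\cdot Y\big|&\le C\sum_{\mathcal E}\bar a_{ij}|u\cdot\zeta_{ij}|\big(|Y_i|+X_i|Y|\big)\\&\le C\big(\Theta+u^\top\Sigma u+|Y|^2\big).\end{aligned}$$
Combining these bounds with (7),
$$\begin{aligned}R(y,\alpha')\ge{}&R(X,\alpha)+\ell(X,\alpha)\cdot u+\nabla_xR(X,\alpha)\cdot Y\\&-C\big(\Theta+u^\top\Sigma u+|Y|^2+|u-\hat u|+|Z|\big).\end{aligned}$$

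Both linear terms have mean zero. By (12)–(14), (16) and (17), the expected time integral of the last bracket is at most $Ch\log N$. Since $Y_T=0$, we also have $g(y_T)\ge g(X_T)-C|Z_T|$. Taking expectations in $J(x,\alpha')\le V(x)$ completes the proof. ∎

## 6. Infinite horizon and the slack cap

### 6.1 Infinite horizon

Let $T=\infty$ and $\beta>0$, with no terminal reward, and assume (C2) for this problem. We show that the value bounds of Theorems 2 and 3 persist.

Under a fixed control, the map $x\mapsto y_t$ is given by a stochastic matrix. So $x\mapsto R(y_t,\alpha_t)$ is Lipschitz uniformly in $t$ and $\alpha$. Under the hypotheses of Theorem 3 it is also uniformly $C^{1,1}$. Hence $V$ is Lipschitz on $\Delta$, and in the second case also semiconvex.

Let $\mathsf Sf$ and $\mathsf S^Nf$ be the limit and $N$-agent values for horizon $1$ and terminal reward $e^{-\beta}f$. A subscript $\circ$ denotes restriction to inner actions. Dynamic programming and (C2) give
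$$V=\mathsf SV=\mathsf S_\circ V,\qquad V^N=\mathsf S^NV^N=\mathsf S^N_\circ V^N .$$

Propositions 7–9 and Lemma 5 do not use (C2). Applied with terminal reward $e^{-\beta}V$, they give
$$\mathsf S_\circ^NV\le V+\delta_+,\qquad \mathsf S^NV\ge V-\delta_- .$$
Here $\delta_\pm=Ch^{2/3}$ in the Lipschitz case. In the smooth case, $\delta_+=Ch\log N$ and $\delta_-=Ch$.

The operators are monotone, and adding a constant $s$ to $f$ adds $e^{-\beta}s$ to the result. Therefore
$$\max(V^N-V)\le e^{-\beta}\max(V^N-V)+\delta_+,$$
and similarly for $V-V^N$. Thus
$$-\frac{\delta_-}{1-e^{-\beta}}\le V^N-V\le\frac{\delta_+}{1-e^{-\beta}} .\qquad∎$$

### 6.2 A sufficient condition for (C2)

**Lemma 10.** *Let $g$ be Lipschitz. Let $r_i$ be defined for all nonnegative rates, continuous, differentiable in $a$, and bounded above. Suppose that*
$$|r_i(a,x)-r_i(a,x')|\le L(1+|r_i(a,x')|)\,|x-x'|,$$
*and that $\partial_{a_j}r_i\to-\infty$ as $a_j\to\infty$, uniformly in the other variables. Then there is $\Lambda'$ such that (C2) holds for every $\Lambda>\Lambda'$. This applies for $T<\infty$, and for $T=\infty$ with $\beta>0$.*

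*Proof.* Constants in this proof do not depend on $\Lambda$. Subtract a constant so that $r_i\le-1$. Then there is $\kappa=1+Ch$ such that
$$\kappa r_i(a,x')\le r_i(a,x)\qquad\text{whenever }|x-x'|\le\sqrt2h.$$

The $N$-agent value $U(t,x)$, discounted to time $t$, solves the Bellman equation
$$\beta U-\partial_tU=\sum_ix_iH_i(x),\qquad H_i(x)=\max_a\Big\{r_i(a,x)+\sum_ja_jz_{ij}(x)\Big\},$$
where $z_{ij}(x)=N(U(t,x+h\zeta_{ij})-U(t,x))$ for $x_i>0$. The bound $r_i\le-1$ and the policy $a=0$ show that $|U|\le C$.

Let $W(t)$ be the maximum of $\kappa U(t,x')-U(t,x)$ over all pairs $x=\nu+he_i$, $x'=\nu+he_j$. Here $\nu\in h\mathbb N_0^d$ has total mass $1-h$, and $i=j$ is allowed. At a maximizer we have three facts:

- If $\nu_l>0$, replacing $\nu$ by $\nu+h\zeta_{ln}$ shows that $\kappa z_{ln}(x')\le z_{ln}(x)$. Hence $\kappa H_l(x')\le H_l(x)$.
- Replacing $j$ by $n$ shows that $z_{jn}(x')\le0$. Hence $H_j(x')\le0$.
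- $H_i(x)\ge r_i(0,x)\ge-C$.

So $\beta W-\dot W\le Ch$ almost everywhere. If $T<\infty$, then $W(T)\le Ch$. If $T=\infty$, then $\dot W=0$. In both cases $W\le Ch$, and therefore $z_{ij}\le C$.

By the growth assumption, every maximizer in $H_i$ has $a_j\le\Lambda'$, with $\Lambda'$ independent of $N$ and $\Lambda$. This proves (C2) for $V^N$. For $V$, let $N\to\infty$ and use the convergence of values for Lipschitz data [1, 2], for each of the two caps. ∎

## 7. Sharpness

In all examples $d=2$, $T=1$, $\beta=0$ and $m=x_2-x_1$. Let $\mathbb E^0$ refer to independent agents that switch state at rate $1$. Then
$$\mathbb E^0m_t=m_0e^{-2t},\qquad\operatorname{Var}m_t=h(1-e^{-4t}),$$
and the fourth central moment of $m_t$ is $O(h^2)$. By Hölder's inequality,
$$\mathbb E^0|m_t-\mathbb E^0m_t|\ge c\sqrt h\qquad(\tfrac12\le t\le1). \tag{18}$$

**Example 1 (Theorem 1).** Let both jump rates equal $1$, regardless of the action.

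With $r=0$ and $g=m^2$, we get $V^N-V=(1-e^{-4})/N$ at every grid point. So the order $1/N$ in (a) is optimal.

Now take actions $a=\pm1$, reward $r_i=am$, and $g=0$. Then $V^N=\int_0^1\mathbb E^0|m_t|\,dt$ and $V\le|m_0|$. By (18), $V^N-V\ge c\sqrt h$ whenever $|m_0|\le c'\sqrt h$. For large $N$, these points form a fraction at least $c\sqrt h$ of the grid. So (b) is sharp for every $p$.

**A solvable rate-controlled family.** Let $f$ and $g$ be Lipschitz, and put
$$U(t,x)=h\log\mathbb E^0\Big[\exp\Big(N\int_t^Tf(X_s)\,ds+Ng(X_T)\Big)\,\Big|\,X_t=x\Big].$$
With $z_{ij}$ as in Lemma 10, the Feynman–Kac formula gives
$$-\partial_tU=f+x_1(e^{z_{12}}-1)+x_2(e^{z_{21}}-1),\qquad U(T,\cdot)=g. \tag{19}$$
Coupling all agents but one shows that $|z_{ij}|\le L_0$ for some $L_0>0$ independent of $N$.

Let $\varphi(a)=a\log a-a+1$ for $a\ge e^{-L_0}$, continued by its tangent line for smaller $a$. This function is nonnegative, convex and $C^{1,1}$. For $|z|\le L_0$, the maximum of $az-\varphi(a)$ is $e^z-1$, attained at $a=e^z$.

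So (19) is the Bellman equation for the reward $r_i=f(x)-\varphi(a)$, for every cap $\Lambda\ge e^{L_0}$. With $\Lambda=2e^{L_0}$, conditions (C1) and (C2) hold, and $V^N=U(0,\cdot)$.

**Example 2 (Theorem 2).** Take $f=-|m|$, $g=0$, $N$ even and $m_0=0$. Then $V=0$, attained by $a\equiv1$.

Put $\delta=h^{2/3}$, $\tau=2h^{1/3}$, $\theta=1/16$, and
$$\psi(m)=\theta h\,(1+\cos(m/\delta)).$$
The scaled increments $N(\psi(m\pm2h)-\psi(m))$ have absolute value at most $\theta\tau$. Using $e^z-1\le z+z^2$, the right side of (19) evaluated at $\psi$ is at most
$$-(1-\theta\tau)|m|-\theta(1-\cos\tau)\cos(m/\delta)+4\theta^2\delta .$$
For large $N$ we have $\delta\le1-\cos\tau\le2\delta$ and $\theta\tau\le\frac12$. There are two cases:

- If $|m|\le\delta$, the expression is at most $-\delta/32+\delta/64$.
- If $|m|>\delta$, it is at most $-\delta/2+\delta/8+\delta/64$.

In both cases it is at most $-\delta/64$. Hence $\psi-(1-t)\delta/64$ is a supersolution of (19). By comparison,
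$$V^N-V\le\frac1{8N}-\frac{N^{-2/3}}{64}.$$
So the exponent $2/3$ is optimal.

By (18), the open-loop policy $a\equiv1$ earns at most $-cN^{-1/2}$, whereas $V^N\ge-CN^{-2/3}$ by Theorem 2. In this example the policy of [1] therefore has a gap of order $N^{-1/2}$, and the feedback of Proposition 8 achieves a strictly better order.

**Example 3 (Theorem 3).** Take $f=0$ and start from $e_1$. Under $\mathbb E^0$, the number $B$ of agents in state $2$ at time $1$ is binomial with parameter $\pi=(1-e^{-2})/2$. Let
$$I(s)=s\log\frac s\pi+(1-s)\log\frac{1-s}{1-\pi},\qquad g(x)=\chi(x_2)I(x_2).$$
Here $\chi$ is smooth, takes values in $[0,1]$, has compact support in $(0,1)$, and equals $1$ on $[\frac14,\frac34]$. By Stirling's formula,
$$\mathbb P^0(B=n)\,e^{NI(n/N)}=\binom Nn\Big(\frac nN\Big)^n\Big(1-\frac nN\Big)^{N-n}\in[cN^{-1/2},1].$$
Summing over $n$ gives $c\sqrt N\le e^{NV^N(e_1)}\le N+1$. Thus $V(e_1)=\lim_NV^N(e_1)=0$, and
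$$V^N(e_1)-V(e_1)\ge\frac{\log N}{2N}-\frac CN .$$
So the logarithm in Theorem 3 cannot be removed. By Lemma 5, every open-loop policy has an optimality gap of at least this order here.
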